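# Finite-Sample, Distribution-Free and Efficient Inference for the High-Dimensional Mediation Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing tests for the overall mediation effect with many mediators are justified asymptotically, under tail and eigenvalue conditions on the mediators. This paper constructs a confidence interval, and hence a test, with two properties. First, it has at least its nominal coverage at every sample size, in every dimension and at every point of the composite null. This requires only independent errors and a bound $s$ on the number of mediators that affect the outcome. No moment or eigenvalue condition is used, and the exposure may act arbitrarily on every feature of the mediators except the one index that enters the outcome. Second, the guarantee has an arbitrarily small first-order cost. Under standard conditions, with $p$ mediators and $n$ subjects, the length is at most $1+\varepsilon$ times that of the oracle Sobel interval, plus a term of order $s\log(np)/n$. The exposure–mediator coefficients may be dense and of any magnitude. Both terms are shown to be unavoidable even in the Gaussian model. The interval can be computed in polynomial time.

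## 1 Introduction

Mediation analysis asks how much of the effect of exposures $A_i\in\mathbb R^q$ on an outcome $Y_i\in\mathbb R$ is carried by mediators $M_i\in\mathbb R^p$. The standard tool is the linear structural equation model (LSEM)
$$M_i=\mu+\beta_AA_i+E_i,\qquad Y_i=\theta_A^\top A_i+\theta_M^\top M_i+Z_i,\qquad i=1,\dots,n.\tag{1}$$
The mediation effect is $\gamma=\beta_A^\top\theta_M$, and the basic problem is to test
$$\mathrm H_0:\gamma=0\quad\text{against}\quad \mathrm H_a:\gamma\ne0.\tag{2}$$
In genomic applications $p$ far exceeds $n$, and little is known about the law of the mediators. The parameters also often lie near $\beta_A=0,\ \theta_M=0$, where the delta method of Sobel (1982) degenerates.

With one mediator, the null is a union of two linear hypotheses that can be tested separately. Miles and Chambaz (2021) study optimal tests in this case, and Kroehl et al. (2020) evaluate permutation tests numerically. With several mediators, $\gamma$ can also vanish by cancellation. He et al. (2024) and Bei and Navjeevan (2026) handle the singularity asymptotically in fixed dimension.

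For large $p$ and sparse $\theta_M$, Zhou et al. (2020) and Guo et al. (2023) give asymptotic tests away from the singularity. Lahiry et al. (2026) remove sparsity when $p\asymp n$, for Gaussian errors with known covariance and nonvanishing coefficients.

The closest work is Lin et al. (2023), whose debiased test covers the whole null and allows dense $\beta_A$. It has three limitations. Its validity is asymptotic and needs subGaussian, well-conditioned mediators. Its eigenvalue condition on $\mathrm{Var}(A_i,M_i)$ bounds the norm of $\beta_A$. Finally, it adds a ridge of order $1/n$ to the variance, so its rejection threshold never falls below order $n^{-1/2}$.

We remove all three. For validity we use only the following consequence of (1):
$$Y_i=\theta_A^\top A_i+\theta_M^\top M_i+Z_i,\qquad \theta_M^\top M_i=\gamma^\top A_i+V_i.\tag{3}$$
We assume that $Z_i$ is independent of $(A_i,M_i)$ and that $V_i$ is independent of $A_i$. Given a sparsity bound, our test has level $\alpha$ for all $n$, all $p$ and all such distributions (Theorem 1). Under standard conditions it has essentially the power of the oracle Sobel test. Near the singularity it detects effects of order $s\log(np)/n\ll n^{-1/2}$ (Theorem 2). To our knowledge, no finite-sample valid test of (2) with either power property was known in high dimensions.

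**Table 1.** Guarantees for testing (2) with high-dimensional mediators.

| Method | Validity | Tail or covariance conditions for validity | Covers $\beta_A=0,\ \theta_M=0$ |
|---|---|---|---|
| Zhou et al. (2020), Guo et al. (2023) | Asymptotic | Required | No |
| Lahiry et al. (2026) | Asymptotic | Required | No |
| Lin et al. (2023) | Asymptotic | Required | Yes, threshold $\gtrsim n^{-1/2}$ |
| This paper | Every $n$ | None | Yes, threshold $\lesssim s\log(np)/n$ |

Finite-sample permutation tests are known for a regression coefficient when $p$ is at most a fraction of $n$ (Lei and Bickel, 2021; Guan, 2024; Wen et al., 2025). Residual randomization is asymptotically valid for larger $p$ (Wang et al., 2021). These methods condition on the design. That is not possible here, because the randomness of the mediators contributes to the error in estimating $\gamma$. Moreover, the debiasing weights depend on the mediators, and without a mediator model they cannot be recomputed after permuting $V$.

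Our solution is to let a small pilot sample fix the *values* of the weights, so that the main sample chooses only their *order*. The leading error term then has exactly the law of a sum of two independent permutation statistics. We combine this device with several known ones:

- debiasing (Zhang and Zhang, 2014; Javanmard and Montanari, 2014);
- screening of nuisance parameters (Berger and Boos, 1994);
- explicit bias allowances (Armstrong et al., 2020);
- computable error bounds under a sparsity bound (Juditsky and Nemirovski, 2011; Gautier and Tsybakov, 2011).

Section 2 describes the procedure, Section 3 states the results and Section 4 discusses their limits. The appendices contain the causal interpretation and all proofs.

**Notation.** For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry and $\Lambda_{\min}$ the smallest eigenvalue. We write $\|\cdot\|$ for the Euclidean norm. A subscript $c$ means that column means have been subtracted. $\Phi$ is the standard normal distribution function and $z_a=\Phi^{-1}(1-a)$. For numbers $x_1,\dots,x_B$, the symbol $Q_a\{x_k\}$ denotes the $\lceil(1-a)(B+1)\rceil$-th smallest of $|x_1|,\dots,|x_B|$.

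## 2 Testing Mediation Effect in Finite Samples

We construct an interval for the first coordinate $\gamma_1$. The inputs are a level $\alpha\in(0,1)$ and a sparsity class
$$\Theta(s,\nu)=\{\theta\in\mathbb R^p:\ \|\theta_{T^c}\|_1\le\nu\text{ for some }T\text{ with }|T|\le s\},\qquad s\ge1.$$
Exact sparsity is the case $\nu=0$. The tuning parameters are $\lambda>0$, $\eta\in(0,\alpha/5]$, and integers $K\ge1$ and $B\ge1/\eta$. They affect the length of the interval but not its validity.

### 2.1 A debiased estimator with rearranged weights

Split the subjects into a pilot sample of size $m=\lfloor n/(K+1)\rfloor$ and a main sample of size $N=Km$. From now on $A,M,E,Y,Z,V$ stack the main sample in rows. If the centered exposure matrix has rank below $q$ in either sample, we report $\mathbb R$.

Let $P$ be the projection onto the orthogonal complement of the constant vector and the columns of $A$. Put
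$$J=A_c(A_c^\top A_c)^{-1},\quad R=PM,\quad X=(A_c,R),\quad\hat\Sigma=R^\top R/N,\quad\hat\Gamma=X^\top X/N.$$
Let $a$ be the first column of $J$, and let $\hat\beta=M^\top a$.

**Initial estimator.** With $G(t)=\|X^\top(Y-Xt)\|_\infty/N$, define
$$\phi=\max_{S\succeq0}\Big\{\frac{\Lambda_{\min}(S)}{16(s+q)}-\|S-\hat\Gamma\|_\infty\Big\},\qquad \hat t\in\arg\min_{t\in\mathbb R^{q+p}}\Big\{\|t\|_1+\frac{4G(t)}{\phi}\Big\}.\tag{4}$$
The first program is a semidefinite relaxation of a sparse eigenvalue, as in d'Aspremont et al. (2007). The second, used only when $\phi>0$, is a version of the penalized recovery of Juditsky and Nemirovski (2011). A subscript $M$ on a vector in $\mathbb R^{q+p}$ denotes its last $p$ coordinates. Set $\hat Z=Y_c-X\hat t$ and $\hat V=R\hat t_M$.

**Debiasing.** Let
$$\hat b\in\arg\min_{b\in\mathbb R^p}\Big\{\tfrac12b^\top\hat\Sigma b-\hat\beta^\top b+\tfrac12(1+\lambda\|b\|_1)^2\Big\},\qquad u=R\hat b/N.\tag{5}$$
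This resembles the Lasso representer of Chernozhukov et al. (2022). The linear part of the penalty sets $u=0$ when $\hat\beta$ is pure noise. The quadratic part rescales the penalty when $\hat\beta$ is large. The estimator $\hat\gamma_1=\hat\beta^\top\hat t_M+u^\top\hat Z$ satisfies
$$\hat\gamma_1-\gamma_1=a^\top V+u^\top Z+(R^\top u-\hat\beta)^\top(\theta_M-\hat t_M).\tag{6}$$

**Rearrangement.** Apply (5) to the pilot sample, with $m$ in place of $N$ and the same $\lambda$, to obtain $u^0\in\mathbb R^m$. Let $w\in\mathbb R^N$ consist of $K$ stacked copies of $u^0/K$. Let $\tilde w$ be the rearrangement of $w$ whose entries are in the same order as those of $u$, and put $d=u-\tilde w$. This rearrangement minimizes $\|d\|$. Each of $a,u,w,d$ sums to zero.

### 2.2 Test procedure

Draw independent uniform $N\times N$ permutation matrices $\Pi_1,\dots,\Pi_{2B}$. For vectors or matrices with $N$ rows, write
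$$[U,W]=\max_{k\le2B}\|U^\top\Pi_kW\|_\infty.$$
Quantiles $Q$ are taken over $k\le B$.

A candidate $(t_A,t_M,g)$ for $(\theta_A,\theta_M,\gamma)$, with $t_M\in\Theta(s,\nu)$, implies the errors $Z'=Y-At_A-Mt_M$ and $V'=Mt_M-Ag$. We *accept* it if it passes four permutation tests:

- **(T1)** $|a^\top V'+\tilde w^\top Z'|\le Q_{\alpha-2\eta}\{a^\top\Pi_kV'+w^\top\Pi_{B+k}Z'\}$;
- **(T2)** $|d^\top Z'|\le Q_\eta\{d^\top\Pi_kZ'\}$;
- **(T3)** $\|X^\top Z'\|_\infty\le[X,Z']$;
- **(T4)** $\|J^\top V'\|_\infty\le[J,V']$.

Let $\mathcal C$ be the set of values $g_1$ of accepted candidates. Computing $\mathcal C$ involves a search over supports, so we enclose it in an explicit interval. Define
$$r=\frac{12[X,\hat Z]+4N\phi\nu}{N\phi-12[X,X]},\qquad r'=\frac{r+q[J,\hat V]}{1-q[J,X]},\tag{7}$$
$$\Delta=r'[a,X]+r\big([w,X]+[d,X]+\|R^\top u-\hat\beta\|_\infty\big),$$
$$H=Q_{\alpha-2\eta}\{a^\top\Pi_k\hat V+w^\top\Pi_{B+k}\hat Z\}+Q_\eta\{d^\top\Pi_k\hat Z\}+\Delta.$$
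The proposed interval is
$$\mathcal I=\{x:|x-\hat\gamma_1|\le H\}.\tag{8}$$
If $\phi$ or a denominator in (7) is not positive, we set $H=\infty$ and $\mathcal I=\mathbb R$.

The computation needs one semidefinite program, one linear program, two convex quadratic programs and $O(B)$ matrix products. To test (2), form $\mathcal I$ for each coordinate at level $\alpha/q$, and reject if some interval excludes zero. Covariates are included by appending them to $A_i$.

## 3 Theoretical Results

### 3.1 Assumptions

Validity rests on two assumptions.

- **(A1)** The subjects are i.i.d. and (3) holds, with $Z_i$ independent of $(A_i,M_i)$ and $V_i$ independent of $A_i$.
- **(A2)** $\theta_M\in\Theta(s,\nu)$.

The errors need not be centered or integrable, and the mediators may be discrete or collinear. Assumption (A1) holds in the LSEM with independent errors, the setting of Zhou et al. (2020) and Guo et al. (2023). It is much weaker than that model, because it constrains only one linear combination of the mediators. Lin et al. (2023) use conditional moment restrictions instead of independence, so their assumptions and ours are not nested.

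The next assumptions are used only to bound the length. Call a random vector $S$ $C_0$-subGaussian if $\mathbb Ee^{t^\top S}\le e^{C_0\|t\|^2/2}$ for all $t$. Put $\ell=\log(np)$.

- **(B1)** Model (1) holds with $q$ fixed. The vector $A_i-\mathbb EA_i$ is $C_0$-subGaussian, and so is $E_i$ conditionally on $A_i$. The eigenvalues of $\Sigma_A=\mathrm{Var}(A_i)$ and $\Sigma=\mathrm{Var}(E_i)$ are at least $1/C_0$.
- **(B2)** $\sigma_Z^2=\mathrm{Var}(Z_i)\in(0,\infty)$ and $\mathbb E(Z_i-\mathbb EZ_i)^4\le C_0\sigma_Z^4$.
- **(B3)** $s\ell=o(\sqrt n)$ and $\nu\le C_0\sigma_Zs\sqrt{\ell/n}$.

There is no bound on the size of $\beta_A$, $\theta_A$ or $\theta_M$. Assumption (B3) is the usual sparsity regime for debiasing, and the permitted $\nu$ covers the capped-$\ell_1$ class of Lin et al. (2023). Under (A1) and (B1), $\gamma=\beta_A^\top\theta_M$ and $V_i=\theta_M^\top(\mu+E_i)$.

### 3.2 Validity and efficiency

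**Theorem 1 (Finite-sample validity).** *For all data, $\mathcal C\subseteq\mathcal I$. Under (A1) and (A2), for all $n,p,q$ and all permitted tuning parameters,*
$$\mathbb P(\gamma_1\in\mathcal I)\ge\mathbb P(\gamma_1\in\mathcal C)\ge1-\alpha.$$
*In particular, the test of (2) has level $\alpha$.*

The theorem involves no normal approximation. It applies, for example, to Cauchy errors.

To describe the length, let $\beta$ be the first column of $\beta_A$, and let $\omega=(\Sigma_A^{-1})_{11}$ and $\sigma_V^2=\theta_M^\top\Sigma\theta_M$. Define
$$\kappa=\min\big\{\|\Sigma^{-1/2}\beta'\|:\ \|\beta'-\beta\|_\infty\le\sqrt{\ell/n}\big\},\qquad\sigma_\gamma^2=\omega\sigma_V^2+\sigma_Z^2\kappa^2.\tag{9}$$
Then $\sigma_\gamma^2$ is at most the classical Sobel variance $\omega\,\theta_M^\top\Sigma\theta_M+\sigma_Z^2\beta^\top\Sigma^{-1}\beta$. It can be much smaller when $\beta$ has many small entries. By the oracle Sobel interval we mean the normal interval that uses this classical variance.

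**Theorem 2 (Length and power).** *Fix $\alpha,\varepsilon\in(0,1)$. There are constants $\eta,K,L,C_*$, depending only on $(\alpha,\varepsilon,q,C_0)$, with the following property. Take $B=n$ and $\lambda=L\sqrt{\ell/m}$. Then, along every sequence of models satisfying (A1), (A2) and (B1)–(B3):*

- *(Length.) With probability tending to one,*
$$H\le(1+\varepsilon)z_{\alpha/2}\frac{\sigma_\gamma}{\sqrt n}+C_*\sigma_Z\frac{s\ell}{n}.\tag{10}$$
- *(Power.) If $|\gamma_1|\ge x\sigma_\gamma/\sqrt n+C_*\sigma_Zs\ell/n$ for a fixed $x\ge\varepsilon$, then*
$$\liminf_n\mathbb P(0\notin\mathcal I)\ge\Phi(x-z_{\alpha/2})-\varepsilon.$$
*If $|\gamma_1|/(\sigma_\gamma/\sqrt n+\sigma_Zs\ell/n)\to\infty$, then $\mathbb P(0\notin\mathcal I)\to1$.*

When $\sigma_\gamma/\sigma_Z$ is bounded away from zero, the second term in (10) is negligible. As the coefficients approach the singularity, the same interval shrinks to order $s\ell/n$.

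The last result shows that assuming normality would not improve (10). Let $\mathcal G$ consist of the models (1) with $q=1$, $A_i\sim N(0,1)$, independent centered Gaussian errors, $\theta_M\in\Theta(s,0)$, and with $\sigma_Z^2$ and the eigenvalues of $\Sigma$ in $[1/2,2]$. Let $\mathbb P_0\in\mathcal G$ have $\Sigma=I_p$, $\sigma_Z=1$, $\mu=0$ and $\theta_A=0$, with $\beta$ and $\theta_M$ supported on a set $S_0$ of size at most $s/2$.

**Theorem 3 (Lower bounds).** *Let $2\le s\le p$ and $s\ell=o(\sqrt n)$. Let $\mathcal I'$ be any interval with coverage at least $1-\alpha$ throughout $\mathcal G$.*

1. *For every $\varepsilon\in(0,1)$ there is $c>0$, depending only on $\varepsilon$, such that*
$$\liminf_n\mathbb P_0\Big(|\mathcal I'|\ge c\Big\{\frac{\|\beta\|+\|\theta_M\|}{\sqrt n}+\frac sn\log\Big(1+\frac p{s^2}\Big)\Big\}\Big)\ge1-2\alpha-\varepsilon.$$
2. *Suppose $S_0,\beta,\theta_M$ are fixed and $\sigma_0^2=\|\beta\|^2+\|\theta_M\|^2>0$. Then for every $c\in(0,1)$,*
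$$\liminf_n\mathbb P_0\big(|\mathcal I'|>2cz_{\alpha/2}\sigma_0/\sqrt n\big)>0.$$

Thus the constant $z_{\alpha/2}$ in (10) is sharp. If $\alpha<1/2$ and $p\ge n^{1+c}$ for some $c>0$, the order of the second term is sharp too. Part 1 also shows that a sparsity bound must be supplied: even at $\theta_M=0$, the length must grow with the sparsity that the interval protects against. Its proof adapts the construction of Cai and Guo (2017).

## 4 Concluding Remarks

For the high-dimensional mediation effect, finite-sample and distribution-free validity is compatible with polynomial-time computation and with essentially the best precision available under normality.

The results have limits. The length bound is asymptotic, and the tuning constants that achieve it depend on $C_0$. The constants in (4) and (7) are crude, so $\mathcal I$ can be the whole line at moderate sample sizes. The set $\mathcal C$ avoids those constants but is harder to compute. We make no claim about numerical performance. Heteroskedastic outcome errors and binary outcomes are not covered.

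## Appendix A. Causal Interpretation

Consider a randomized exposure, potential mediators $M_i(x)$ and potential outcomes $Y_i(x,y)=\theta_A^\top x+\theta_M^\top y+Z_i$. Suppose $Z_i$ is independent of $M_i(\cdot)$. The natural indirect effect for subject $i$ is then $\theta_M^\top\{M_i(x)-M_i(x^*)\}$.

If this equals $\gamma^\top(x-x^*)$ for every subject, then $V_i=\theta_M^\top M_i(x^*)-\gamma^\top x^*$ is independent of $A_i$, and (A1) holds. Under (A2), Theorem 1 therefore gives a finite-sample test of the sharp null of no indirect effect for any subject, whatever else the exposure does to the mediators. Since the mediators are not modeled, $M_i$ may also be a dictionary of nonlinear transformations of the measured variables.

## Appendix B. Proofs of Theorems 1–3

### Proof of Theorem 1

**Coverage of $\mathcal C$.** If $x_0,\dots,x_B$ are exchangeable, then $\mathbb P(|x_0|>Q_a\{x_k\})\le a$. Also, the first of $2B+1$ exchangeable variables exceeds all the others with probability at most $1/(2B+1)$. We apply these facts to the true parameter, for which $Z'=Z$ and $V'=V$.

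Let $\mathcal F$ be generated by the pilot sample, $A$, and the order statistics of $V$ and of $Z$. Let $\mathcal F'$ be generated by $\mathcal F$ and $M$. The rank conditions are $\mathcal F$-measurable, and there is nothing to prove when they fail.

By (A1), the pilot sample, $A$, $V$ and $Z$ are mutually independent. So, given $\mathcal F$, the vector $V$ is a uniform rearrangement of its order statistics. Likewise, $Z$ is a uniform rearrangement of its order statistics given $\mathcal F'$. The matrix $J$ is $\mathcal F$-measurable, and $d$ and $X$ are $\mathcal F'$-measurable. Hence (T2) fails with probability at most $\eta$, and each of (T3) and (T4) fails with probability at most $1/(2B+1)$.

For (T1), put
$$T_0=a^\top V+\tilde w^\top Z,\qquad T_k=a^\top\Pi_kV+w^\top\Pi_{B+k}Z.$$
Given $\mathcal F'$, the vector $\tilde w$ is a fixed rearrangement of $w$. Therefore $\tilde w^\top Z$ has the conditional law of $w^\top\Pi Z^\uparrow$, where $Z^\uparrow$ is the sorted vector and $\Pi$ is uniform. This law depends only on $\mathcal F$.

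Since $a^\top V$ is $\mathcal F'$-measurable, the two summands of $T_0$ are independent given $\mathcal F$. The first has the conditional law of $a^\top\Pi V^\uparrow$. Given all the data, $T_1,\dots,T_B$ are i.i.d. from the convolution of these two laws. Thus $T_0,\dots,T_B$ are i.i.d. given $\mathcal F$, and (T1) fails with probability at most $\alpha-2\eta$.

The four failure probabilities sum to at most $\alpha-\eta+1/B\le\alpha$.

**Inclusion.** We may assume $\mathcal I\ne\mathbb R$. For an accepted candidate, define the stacked vectors
$$t=(t_A+J^\top Mt_M,\ t_M),\qquad h=t-\hat t,\qquad h'=(J^\top V',\ h_M).$$
Because $M_c=A_cJ^\top M+R$, we have $Z'_c=Y_c-Xt$ and
$$Z'_c=\hat Z-Xh,\qquad V'_c=\hat V+Xh'.\tag{11}$$
By (T3), $NG(t)=\|X^\top Z'\|_\infty\le[X,\hat Z]+[X,X]\|h\|_1$. Lemma 1 then gives $\|h\|_1\le r$. By (T4),
$$\|h'\|_1\le r+q\|J^\top V'\|_\infty\le r+q[J,\hat V]+q[J,X]\|h'\|_1,$$
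so $\|h'\|_1\le r'$.

Next, $\hat\beta^\top t_M=g_1+a^\top V'$. Since $u^\top A_c=0$, also $u^\top\hat Z=u^\top Z'+u^\top Rh_M$. Hence
$$\hat\gamma_1-g_1=(a^\top V'+\tilde w^\top Z')+d^\top Z'+(R^\top u-\hat\beta)^\top h_M.\tag{12}$$
At the true parameter this is (6).

Bound the first two terms of (12) by (T1) and (T2), and the third by $r\|R^\top u-\hat\beta\|_\infty$. Each $Q_a$ is 1-Lipschitz for the supremum norm. By (11), replacing $(V',Z')$ with $(\hat V,\hat Z)$ changes the two quantiles by at most $r'[a,X]+r[w,X]$ and $r[d,X]$, respectively. Thus $|\hat\gamma_1-g_1|\le H$. ∎

### Proof of Theorem 2

Below, $c$ and $C$ depend only on $(q,C_0)$. The constants $\eta,K,L$ are fixed as $n\to\infty$, and inequalities between random quantities hold with probability tending to one. Let $\rho=\sqrt{\ell/N}$, so that $s\rho\to0$. Take $\delta=C_2/L\le1/2$, and take $x_*$ and $w_*$ as in Lemma 3. The vectors $t,h,h'$ now refer to the true parameter.

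**Step 1: the allowance $\Delta$.** Taking $S=\mathrm{diag}(\Sigma_A,\Sigma)$ in (4), Lemma 3 gives $\phi\ge c/s$. It also shows that the columns of $X$ have norm at most $C\sqrt N$, and that
$$N\|a\|^2=\omega+o_P(1),\qquad \|J^\top y\|_\infty\le C\|X^\top y\|_\infty/N\quad\text{for all }y.$$

Each column of $X$ is $C_0$-subGaussian in $\mathbb R^N$. For the columns of $R=PE$, this follows by conditioning on $A$. Lemma 2 with $z^2=3\ell$ and a union bound give
$$\max([y,X],[X,y])\le C\|y\|\sqrt\ell\tag{13}$$
simultaneously for $y\in\{a,w,d,\hat Z,\hat V\}$ and for all columns $y$ of $X$. In particular, $[X,X]\le CN\rho$ and $[J,X]\le C\rho$.

Since $Z$ is independent of $X$, conditioning on $Z$ gives
$$G(t)=\|X^\top Z_c\|_\infty/N\le C\|Z_c\|\sqrt\ell/N\le C\sigma_Z\rho.$$
Lemma 1 and (B3) yield $\|h\|_1\le Cs\sigma_Z\rho$. Consequently $\|\hat Z\|\le C\sigma_Z\sqrt N$ and
$$\|\hat V\|=\|PV-Rh_M\|\le C\sqrt N(\sigma_V+s\sigma_Z\rho).$$
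Substituting in (7) and using (13),
$$r\le Cs\sigma_Z\rho,\qquad r'\le C(s\sigma_Z+\sigma_V)\rho.$$

By Lemma 3, $\|w\|+\|d\|\le C\kappa/\sqrt N$ and $\|R^\top u-\hat\beta\|_\infty\le L\sqrt K\rho(1+2\kappa)$. So, for some $C_1=C_1(q,C_0,K,L)$,
$$\Delta\le\bar\Delta:=C_1(s\sigma_Z+\sigma_V+s\sigma_Z\kappa)\frac\ell n=C_1\sigma_Z\frac{s\ell}n+o(1)\frac{\sigma_\gamma}{\sqrt n}.\tag{14}$$

The true parameter passes (T3) and (T4) with probability at least $1-1/n$. In that case $\|h\|_1\le r$ and $\|h'\|_1\le r'$. The Lipschitz argument from the proof of Theorem 1 then gives
$$H\le Q_{\alpha-2\eta}\{T_k\}+Q_\eta\{d^\top\Pi_kZ\}+2\bar\Delta.\tag{15}$$

**Step 2: the permutation laws.** For centered $f,y\in\mathbb R^N$, the variable $f^\top\Pi y$ has mean zero and variance $v^2=\|f\|^2\|y\|^2/(N-1)$. By Bolthausen (1984), its Kolmogorov distance from $N(0,v^2)$ is at most $C\|f\|_3^3\|y\|_3^3/(Nv^3)$.

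Write
$$T_k=T_k^*+(w-w_*)^\top\Pi_{B+k}Z_c,\qquad T_k^*=a^\top\Pi_kV_c+w_*^\top\Pi_{B+k}Z_c.$$
Given the data, the two summands of $T_k^*$ are independent. Their variances are $\{1+o_P(1)\}\omega\sigma_V^2/N$ and $\{1+o_P(1)\}\sigma_Z^2x_*^2/N$. By (B1) and (B2), the variables generating $a,V,w_*,Z$ have bounded standardized fourth moments. So each summand either vanishes or has Bolthausen bound $O_P(N^{-1/2})$.

Put $\sigma_*^2=(\omega\sigma_V^2+\sigma_Z^2x_*^2)/N\le\sigma_\gamma^2/N$. If $\sigma_*=0$, then $T_k^*=0$. Otherwise the conditional law of $T_k^*/\sigma_*$ converges to $N(0,1)$ in Kolmogorov distance, in probability.

Let $\zeta=\sigma_Z\kappa\sqrt{\delta/(\eta N)}$. Lemma 3 and Chebyshev's inequality give
$$\mathbb P(|T_k-T_k^*|>4\zeta\mid\text{data})\le\eta,\qquad\mathbb P(|d^\top\Pi_kZ|>11\zeta\mid\text{data})\le\eta/2.\tag{16}$$

**Step 3: length.** Let $z'=z_{(\alpha-4\eta)/2}$. By Step 2,
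$$\mathbb P(|T_k|>z'\sigma_*+4\zeta\mid\text{data})\le\alpha-3\eta+o_P(1).$$
The permutations are i.i.d. and $B\to\infty$. By the law of large numbers, the two quantiles in (15) are at most $z'\sigma_*+4\zeta$ and $11\zeta$. Therefore
$$H\le\Big\{(z'+15\sqrt{\delta/\eta})\sqrt{1+1/K}+o(1)\Big\}\frac{\sigma_\gamma}{\sqrt n}+2C_1\sigma_Z\frac{s\ell}n.$$
Choose $\eta$ small, then $K$ and $L$ large, and put $C_*=4C_1$. This proves (10).

**Step 4: power.** By symmetry, suppose $\gamma_1>0$. As shown in the proof of Theorem 1, $T_0$ has the same law as $T_1$, and $d^\top Z$ has the same law as $d^\top\Pi_1Z$. Combining (12), (16) and the bound $H\le z'\sigma_*+15\zeta+2\bar\Delta$ gives
$$\mathbb P(\hat\gamma_1>H)\ge\mathbb P\big(T_1^*>z'\sigma_*-\gamma_1+30\zeta+3\bar\Delta\big)-2\eta-o(1).$$

Let $x'=x/\sqrt{1+1/K}-31\sqrt{\delta/\eta}$. We may choose the constants so that, for all $x\ge\varepsilon$,
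$$x'>0\quad\text{and}\quad\Phi(x'-z')-2\eta\ge\Phi(x-z_{\alpha/2})-\varepsilon.$$
By (14), $\gamma_1-30\zeta-3\bar\Delta>x'\sigma_*$ for large $n$. Step 2 now gives the power bound.

Finally, (12), (14) and the conditional variances in Step 2 show that
$$|\hat\gamma_1-\gamma_1|+H=O_P(\sigma_\gamma/\sqrt n+\sigma_Zs\ell/n).$$
This proves the last assertion. ∎

### Proof of Theorem 3

**Part 1.** Suppose a mixture of members of $\mathcal G$, all with mediation effect $\gamma+D$, lies within total variation distance $\varepsilon+o(1)$ of $\mathbb P_0$. Under $\mathbb P_0$, the interval then contains both $\gamma$ and $\gamma+D$ with probability at least $1-2\alpha-\varepsilon-o(1)$. We give three such alternatives, and for each $n$ use the one with the largest $D$.

If $\theta_M\ne0$, add $\varepsilon\theta_M/(\sqrt n\|\theta_M\|)$ to $\beta$. This gives $D=\varepsilon\|\theta_M\|/\sqrt n$.

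If $\beta\ne0$, add $e=\varepsilon\beta/(\sqrt n\|\beta\|)$ to $\theta_M$ and set $\theta_A=-e^\top\beta$. This gives $D=\varepsilon\|\beta\|/\sqrt n$. In both cases the Kullback–Leibler divergence is $\varepsilon^2/2$, so Pinsker's inequality applies.

For the third alternative, let $k=\lfloor s/2\rfloor$, $p'=p-|S_0|$ and $c_1=\log(1+\varepsilon^2)$. Let $e$ equal $\tau$ on a uniform $k$-subset of $S_0^c$ and zero elsewhere, where
$$4n\tau^2=\log(1+c_1p'/k^2).$$
Generate all $n$ subjects from $\mathbb P_0$ and replace $M_i$ by $M_i+e(A_i+Z_i)$, keeping $(A_i,Y_i)$ unchanged.

Regressing $Z_i$ on $E_i+eZ_i$ shows that the result is a Gaussian LSEM in which $(\beta,\theta_M,\Sigma,\sigma_Z^2)$ become
$$\beta+e,\qquad\theta_M+\frac e{1+\|e\|^2},\qquad I_p+ee^\top,\qquad\frac1{1+\|e\|^2}.$$
Since $\|e\|^2=k\tau^2\to0$, this model belongs to $\mathcal G$ for large $n$, and
$$D=\frac{\|e\|^2}{1+\|e\|^2}\ge c\,\frac sn\log\Big(1+\frac p{s^2}\Big).$$

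The variables $(A_i,Y_i,M_{i,S_0})_{i\le n}$ have the same law under both hypotheses, and they determine the original $Z_i$. With probability tending to one, $\sum_i(A_i+Z_i)^2\le4n$. Conditionally on such values, the chi-square divergence of the Gaussian location mixture satisfies
$$1+\chi^2\le\mathbb E\exp(4n\tau^2U)\le\Big\{1+\frac k{p'}\big(\exp(4n\tau^2)-1\big)\Big\}^k\le1+\varepsilon^2.$$
Here $U$ is the overlap of two independent uniform $k$-subsets. The middle inequality compares sampling without and with replacement (Hoeffding, 1963, Theorem 4). The total variation distance is therefore at most $\varepsilon/2+o(1)$.

**Part 2.** Consider the fixed-dimensional submodel in which only $\theta_A$ and the $S_0$-coordinates of $\beta$ and $\theta_M$ vary. The other mediators are independent noise. This submodel is locally asymptotically normal, and the information bound for $\gamma$ is $\sigma_0^2$.

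Suppose the stated probability tends to zero along a subsequence. By contiguity, it also does so under every local alternative. Under each of these, the midpoint of $\mathcal I'$ misses $\gamma$ by more than $cz_{\alpha/2}\sigma_0/\sqrt n$ with probability at most $\alpha+o(1)$. The local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11) bounds the worst such probability below by $2\{1-\Phi(cz_{\alpha/2})\}>\alpha$. This is a contradiction. ∎

## Appendix C. Lemmas

**Lemma 1.** *Let $\phi>0$, and let $t\in\mathbb R^{q+p}$ satisfy $\|t_{T^c}\|_1\le\nu$ for some $T$ with $|T|\le s+q$. Then $\|t-\hat t\|_1\le12G(t)/\phi+4\nu$.*

*Proof.* Put $h=t-\hat t$. Suppose first that $\|h_T\|_1>\|h\|_1/4$. Then $\|h\|_1^2\le16(s+q)\|h\|^2$. With $S$ attaining the maximum in (4),
$$\phi\|h\|_1^2\le\Lambda_{\min}(S)\|h\|^2-\|S-\hat\Gamma\|_\infty\|h\|_1^2\le h^\top\hat\Gamma h\le\|h\|_1\{G(t)+G(\hat t)\}.$$
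Thus, whether or not $\|h_T\|_1>\|h\|_1/4$,
$$2\|h_T\|_1\le\tfrac12\|h\|_1+2\{G(t)+G(\hat t)\}/\phi.$$
The triangle inequality gives $\|\hat t\|_1\ge\|t\|_1+\|h\|_1-2\|h_T\|_1-2\nu$. Optimality of $\hat t$ then yields
$$\|h\|_1+4G(\hat t)/\phi\le2\|h_T\|_1+4G(t)/\phi+2\nu.$$
Combining the last two displays proves the claim. ∎

The next lemma controls permuted inner products with weights that depend on the design in any way.

**Lemma 2.** *Let $f\in\mathbb R^N$ be $C_0$-subGaussian, let $y\in\mathbb R^N$ be any random vector, and let $\Pi$ be a uniform permutation matrix independent of $(f,y)$. For $z\ge0$, with probability at least $1-2e^{-z^2}$,*
$$|y^\top\Pi f|\le C\|y\|\big(\sqrt{1+\log N}+z\big).$$
*The same bound holds for $f^\top\Pi y$.*

*Proof.* Write $y=\Pi_yy^\uparrow$, with $y^\uparrow$ nondecreasing. The matrix $\Pi_y^\top\Pi$ is uniform and independent of $(f,y)$. Hence $f'=\Pi_y^\top\Pi f$ is $C_0$-subGaussian. Let $\mathcal T$ be the set of nondecreasing vectors of norm at most one. Then
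$$|y^\top\Pi f|\le\|y\|\sup_{v\in\mathcal T}|v^\top f'|.$$

By the subGaussian comparison theorem (Talagrand, 2014, Theorems 2.2.27 and 2.4.1), this supremum is at most $C(\mathbb E\sup_{v\in\mathcal T}v^\top\xi+z)$ with probability at least $1-2e^{-z^2}$, where $\xi\sim N(0,I_N)$.

The Gaussian supremum is the norm of the projection of $\xi$ onto the monotone cone. Its second moment equals $\sum_{j\le N}1/j\le1+\log N$ (Amelunxen et al., 2014). The last assertion follows because $\Pi^\top$ is also uniform. ∎

**Lemma 3.** *Assume (B1) and (B3). Fix $K$ and $L$, and let $\lambda=L\sqrt{\ell/m}$. There is $C_2=C_2(q,C_0)$ such that the following holds whenever $\delta=C_2/L\le1/2$. There exists a nonrandom $b_*$ with $x_*:=\|\Sigma^{1/2}b_*\|\le\kappa$ for which, with probability tending to one,*
$$\|R^\top u-\hat\beta\|_\infty\le\lambda(1+2\kappa),\qquad\|w-w_*\|\le3\kappa\sqrt{\delta/N},\qquad\|d\|\le7\kappa\sqrt{\delta/N}.$$
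*Here $w_*$ consists of $K$ stacked copies of $E^0b_*/N$, where $E^0$ is the pilot error matrix. Moreover, with probability tending to one,*
$$\|\hat\Gamma-\mathrm{diag}(\Sigma_A,\Sigma)\|_\infty\le C\sqrt{\ell/N}.$$

*Proof.* Let $\beta'$ attain the minimum in (9), and put $b_0=\Sigma^{-1}\beta'$. Write $\psi(b)=\frac12(1+\lambda\|b\|_1)^2$. Let $b_*$ minimize $\frac12b^\top\Sigma b-\beta'^\top b+\psi(b)$, and put $y_*=\lambda\|b_*\|_1$. Differentiating along the ray through $b_*$ gives
$$x_*^2+y_*(1+y_*)=\beta'^\top b_*\le\kappa x_*.$$
Thus $x_*\le\kappa$ and $y_*(1+y_*)\le\kappa^2/4$.

**Concentration.** Consider either sample, of size $k\in\{m,N\}$, and use the same symbols for both. Then
$$\hat\beta=\beta+E^\top a,\qquad\hat\Sigma=E^\top E/k-E^\top(I-P)E/k.$$
The projection $I-P$ is a function of $A$ and has rank at most $q+1$. So, for fixed $b$, we have $\|(I-P)Eb\|\le C\|b\|\sqrt\ell$ with probability at least $1-Ce^{-3\ell}$.

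Together with Bernstein's inequality, this shows that, for fixed $b$ and $b'$, with probability at least $1-Ce^{-3\ell}$,
$$|b'^\top(\hat\Sigma-\Sigma)b|\le C\|b\|\|b'\|\sqrt{\ell/k}.$$
The same bound holds for the sample covariance of the exposures. Since $A_c^\top R=0$, a union bound proves the assertion about $\hat\Gamma$. Also $\|a\|\le C/\sqrt k$, and conditioning on $A$ gives $\|E^\top a\|_\infty\le C\sqrt{\ell/k}$.

For a suitable $C_2$, we therefore have, with probability tending to one,
$$\|\hat\beta-\beta'-(\hat\Sigma-\Sigma)b\|_\infty\le\delta\lambda(1+\kappa)\ \text{ for }b\in\{b_0,b_*\},\qquad b_0^\top\hat\Sigma b_0\le4\kappa^2.\tag{17}$$

**Stability of the weights.** Let $\hat x^2=\hat b^\top\hat\Sigma\hat b$ and $\hat y=\lambda\|\hat b\|_1$. Differentiating (5) along the ray through $\hat b$ and using (17),
$$\hat x^2+\hat y(1+\hat y)=\hat b^\top\hat\Sigma b_0+\hat b^\top(\hat\beta-\hat\Sigma b_0)\le2\kappa\hat x+\tfrac12(1+\kappa)\hat y.$$
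Since $2\kappa\hat x\le\hat x^2+\kappa^2$ and $\kappa\hat y/2\le\hat y^2/2+\kappa^2/8$, we obtain $\hat y(1+\hat y)\le9\kappa^2/4$. Hence each $y\in\{\hat y,y_*\}$ satisfies $y\le3\kappa/2$ and $(1+\kappa)y\le4\kappa^2$.

The optimality conditions are $\hat\beta-\hat\Sigma\hat b\in\partial\psi(\hat b)$ and $\beta'-\Sigma b_*\in\partial\psi(b_*)$. The first gives
$$\|R^\top u-\hat\beta\|_\infty\le\lambda(1+\hat y)\le\lambda(1+2\kappa).$$
Monotonicity of $\partial\psi$ and (17) give
$$\begin{aligned}(\hat b-b_*)^\top\hat\Sigma(\hat b-b_*)&\le(\hat b-b_*)^\top\{\hat\beta-\beta'-(\hat\Sigma-\Sigma)b_*\}\\&\le\delta(1+\kappa)(\hat y+y_*)\le8\delta\kappa^2.\end{aligned}$$
Since $\|Rb_*-Eb_*\|\le C\kappa\sqrt\ell$ and $\ell/k\to0$, it follows that
$$\|u-Eb_*/k\|\le3\kappa\sqrt{\delta/k}.\tag{18}$$
For the pilot sample, (18) is the claimed bound on $w-w_*$.

**Matching the two samples.** Let $F$ be the distribution function of $E_i^\top b_*$, and let $F_N$ and $F_m$ be its empirical versions in the two samples. Write $W_j$ for the Wasserstein distance of order $j$ between $F_N$ and $F_m$. The distance from $Eb_*/N$ to the nearest rearrangement of $w_*$ is $W_2/\sqrt N$.

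By subGaussianity,
$$\mathbb EW_1\le\frac2{\sqrt m}\int\sqrt{F(1-F)}\le\frac{Cx_*}{\sqrt m},\qquad W_4=O_P(1)\,x_*.$$
Hölder's inequality for the monotone coupling gives $W_2^2\le W_1^{2/3}W_4^{4/3}$, so $W_2=o_P(1)\,x_*$. Finally, $\tilde w$ is the rearrangement of $w$ nearest to $u$. The triangle inequality and (18) for both samples give
$$\|d\|\le\{6\sqrt\delta+o_P(1)\}\kappa/\sqrt N.\qquad∎$$
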